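\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\scshape $G$-fluxes on Seven-Manifolds\\ and Reducibility at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study supersymmetric warped compactifications of M-theory to $\R^{1,3}$ with no ansatz for the Killing spinor. We prove that if the internal space is complete and the warp-factor is bounded, a non-zero $G$-flux forces every tangent cone at infinity to split off a line. If $b_1\neq0$ one may have to pass to a cover. In particular no smooth supersymmetric flux background is asymptotic to a cone of holonomy $G_2$. We also prove two local rigidity theorems. In a metric $D^{-1}dx^2+D\,g_0$ the scalar curvature of $g_0$ is never positive, and in the presence of flux it vanishes identically only for the Calabi--Yau domain wall. If the Killing spinor has a conformally parallel real component, the only other possibility is a deformed cone over a nearly K\"ahler manifold.
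\end{abstract}

\section{Introduction}

In this paper we ask how far supersymmetry and a non-zero $G$-flux force the internal space of a warped $\R^{1,3}$ vacuum of M-theory to be reducible. Ali \cite{Ali} examined this for a Killing spinor assembled from a conformally parallel spinor and a vector field. He obtained an internal space conformal to a Ricci-flat product $X^6\times X^1$, with a singular warp-factor. He attributed the product structure to his ansatz, and proposed a second ansatz, containing a 3-form, as a route to holonomy $G_2$.

Our main result, Theorem~\ref{th:split}, is that reducibility holds for every Killing spinor if one looks for it at infinity. Suppose that the internal space is complete, the warp-factor is bounded and the flux is non-zero. Then, after passing to a cover if $b_1\ne0$, every tangent cone at infinity is a product $\R\times\mathcal N$. We assume no symmetry, no condition on the curvature and no fall-off of any field. This excludes smooth supersymmetric flux from the conical, locally conical and cylindrical asymptotics of simply connected manifolds of holonomy $G_2$.

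We also strengthen the local result of \cite{Ali} in two directions. Theorem~\ref{th:scal} keeps the conformal factor found there, drops the spinor ansatz, and weakens Ricci-flatness to non-negative scalar curvature. Theorem~\ref{th:par} allows any conformal factor and solves a class of spinor ans\"atze containing both of Ali's. Holonomy $G_2$ does occur in this class, but only for cones.

\subsection*{\it Some background on seven-manifolds with flux}

A smooth compact internal space carries no flux \cite{Gibbons,deWit,MN}, and a single real internal spinor does not support flux even locally \cite{CR,AS}. The local supersymmetry conditions for more general spinors were worked out in terms of $SU(3)$-structures in \cite{KMT,DP,BJ}, and in full generality by Lukas and Saffin \cite{LS}. They were recast in generalised geometry in \cite{ASTW,SW}. Smith and Waldram \cite{SW} also argued that compact backgrounds with a generic spinor admit no suitable sources.

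Two explicit solutions will matter to us. The first is the one in \cite{Ali}, which is the Calabi--Yau domain wall of heterotic M-theory \cite{LOSW,CK}. The second is a deformed cone over a nearly K\"ahler manifold \cite{LS}. Cveti\v c, L\"u and Pope \cite{CLP} had found it for homogeneous cones, together with flux deformations of the Bryant--Salamon metrics \cite{BS}. All of these have naked singularities.

Smooth non-compact vacua with flux and bounded warp-factor do exist. A family on the deformed conifold, proposed in \cite{MM}, was recently constructed rigorously in \cite{FG,PR}, and it lifts to eleven dimensions. So the compact no-go theorem does not extend to all complete spaces. To our knowledge, no general restriction of the kind proved here was known on the geometry at infinity of such vacua.

The model for our argument is the theorem of Cheeger, Colding and Minicozzi \cite{CCM}. It says that a non-constant harmonic function of linear growth splits the tangent cones at infinity of a manifold with $\Ric\ge0$. That theorem does not apply here, because Einstein's equation bounds only a weighted Ricci tensor of negative effective dimension \cite{DDMT}. We therefore give a direct proof. It uses the comparison inequality of Wylie and Yeroshkin \cite{WY} and ideas from \cite{CC,MW}. Supersymmetry supplies the harmonic function and controls its Hessian.

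\subsection*{\it Outline}

Section 2 fixes conventions. In section 3 we extract from the Killing spinor equation an identity for the norm of the flux and a harmonic 1-form. Section 4 contains the two local theorems and section 5 the splitting theorem. Section 6 discusses the hypotheses. The appendix collects the Clifford algebra and the reduction of the Killing spinor equation.

\section{Metric Ansatz and Conventions}

We work in classical eleven-dimensional supergravity \cite{CJS}, with metric
\begin{equation}
\bar g=e^{2A}\left(dx^\mu dx_\mu+g\right).
\end{equation}
Here $g$ is a metric on a connected spin seven-manifold $X$ without boundary, and $A$ is a function on $X$. The warp-factor of \cite{Ali} is $D=e^{-2A}$. We call $e^{2A}g$ the physical metric. All norms and derivatives refer to $g$ unless we say otherwise.

A {\it vacuum} is a smooth Poincar\'e-invariant solution of this form with a non-zero Killing spinor independent of $x^\mu$. Supersymmetry removes the Freund--Rubin term (see the appendix), so $G$ is a 4-form on $X$. Put
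\[
F=e^{-3A}G,\qquad |F|^2=\tfrac1{4!}F_{mnpq}F^{mnpq},\qquad L=\Delta+9\ip{dA}{d\,\cdot\,},\qquad d\mu=e^{9A}\,\mathrm{vol}_g .
\]
The operator $L$ is symmetric with respect to $\mu$. Einstein's equation becomes
\begin{align}
LA&=\tfrac16|F|^2,\label{E1}\\
\Ric(Y,Y)&=9\nabla^2A(Y,Y)-9\,Y(A)^2+\tfrac12|\iota_YF|^2.\label{E2}
\end{align}
By (\ref{E1}), $G$ vanishes on any open set where $A$ is constant.

We use real antisymmetric $8\times8$ matrices $e_m$ with $e_me_n+e_ne_m=-2g_{mn}$. Vectors and 1-forms are identified, and act on spinors by $Y=Y^me_m$. We write $a=dA$ and $\cF=\frac1{4!}F_{mnpq}e^{mnpq}$. The matrix $\cF$ is real, symmetric and traceless, and $\tr\cF^2=8|F|^2$. As shown in the appendix, a Killing spinor amounts to a complex spinor $\chi$ on $X$ with
\begin{align}
\cF\chi&=6i\,a\chi,\label{K1}\\
\nabla_Y\chi&=\tfrac i8[\cF,Y]\chi=\tfrac i8\cF Y\chi+\tfrac34Ya\chi.\label{K2}
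\end{align}

\section{The $\R^{1,3}$ Vacua with $G$-fluxes}

\subsection*{\it Structure of the Killing Spinor}

The facts in this subsection are known \cite{LS}, and we derive them in our notation. The matrix $i[\cF,Y]$ is antihermitian, so we may normalise $|\chi|=1$. Transposing (\ref{K1}) gives $\chi^T\cF=-6i\chi^Ta$, and then (\ref{K2}) gives
\[
Y(\chi^T\chi)=\tfrac32\chi^T(aY+Ya)\chi=-3Y(A)\,\chi^T\chi .
\]
After a constant change of phase,
\begin{equation}
s:=\chi^T\chi=c\,e^{-3A},\qquad k:=\sqrt{1-s^2},
\end{equation}
for a constant $c\ge0$. The real and imaginary parts of $\chi$ are now orthogonal. Where $k=0$ the spinor is real, and (\ref{K1}) forces $a=0$. Where $k>0$ we can write
\begin{equation}
\chi=\alpha\theta_1+i\beta\theta_2,\qquad \alpha^2=\tfrac12(1+s),\qquad 2\alpha\beta=k,\qquad \theta_2=v\theta_1 .
\end{equation}
Here $\theta_1,\theta_2$ are real orthonormal spinors and $v$ is a unit vector. Let $\Pi$ be the plane spanned by $\theta_1,\theta_2$, and let $W=\Pi^\perp$. The vector $v$ preserves $\Pi$ and $W$, and vectors orthogonal to $v$ map $\Pi$ into $W$.

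\subsection*{\it Size of the Flux}

At a point with $k>0$ write $a=a_\parallel v+a_\perp$. The real and imaginary parts of (\ref{K1}) read
\begin{equation}\label{Ftheta}
\cF\theta_1=\frac{6\beta}{\alpha}\left(a_\parallel\theta_1-a_\perp\theta_2\right),\qquad
\cF\theta_2=\frac{6\alpha}{\beta}\left(a_\parallel\theta_2+a_\perp\theta_1\right).
\end{equation}
So the $\Pi\Pi$ block of $\cF$ is diagonal, with entries $f_1=6a_\parallel\beta/\alpha$ and $f_2=6a_\parallel\alpha/\beta$. Their sum is $12a_\parallel/k$. Since $\cF$ is traceless, its $WW$ block is $\lambda+\cF_0$, with $\lambda=-2a_\parallel/k$ and $\cF_0$ traceless. Using $\alpha^2/\beta^2+\beta^2/\alpha^2=4/k^2-2$, we find
\[
8|F|^2=36\Big(\frac4{k^2}-2\Big)\left(a_\parallel^2+2|a_\perp|^2\right)+\frac{24a_\parallel^2}{k^2}+\tr\cF_0^2 .
\]
Equivalently,
\begin{equation}\label{N}
N:=|F|^2-12|dA|^2=\frac{21s^2}{k^2}\,a_\parallel^2+\Big(6+\frac{36s^2}{k^2}\Big)|a_\perp|^2+\frac18\tr\cF_0^2 .
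\end{equation}
Where $k=0$ we have $N=|F|^2$. Hence every vacuum satisfies
\begin{equation}\label{ineq}
|F|^2\ge12\,|dA|^2 .
\end{equation}

\subsection*{\it A Harmonic 1-form}

Define a smooth real 1-form on all of $X$ by $K(Y)=ie^{3A}\chi^\dagger Y\chi$. It equals $e^{3A}k\,v$ where $k>0$ and vanishes elsewhere, so
\begin{equation}\label{Knorm}
|K|^2=e^{6A}-c^2 .
\end{equation}
Differentiate with the last form of (\ref{K2}) and expand $ZYa$ by (\ref{triple}). The 3-form part is a real symmetric matrix and drops out. We obtain
\begin{equation}\label{DK}
\begin{split}
(\nabla_YK)(Z)={}&\tfrac14e^{3A}\re\ip{Z\chi}{\cF Y\chi}\\
&+\tfrac32\big[Y(A)K(Z)+Z(A)K(Y)-\ip YZ\ip{dA}K\big].
\end{split}
\end{equation}
This is symmetric in $Y$ and $Z$, which gives the known fact $dK=0$ \cite{KMT,DP,LS}. By (\ref{K1}) and the identity $\sum_me_m\cF e_m=\cF$, the first term has trace $-\frac32\ip{dA}K$. The second has trace $-\frac{15}2\ip{dA}K$. Together with (\ref{ineq}) this gives
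\begin{equation}\label{Kprop}
dK=0,\qquad \operatorname{div}(e^{9A}K)=0,\qquad |\nabla K|\le Ce^{3A}|F|,
\end{equation}
with $C$ a numerical constant.

\section{Geometric Interpretation}

\subsection*{\it Shape of the Warp-Factor for Singlet Flux}

Say that the flux is {\it singlet} on an open set if $k>0$, $a_\perp=0$ and $\cF_0=0$ there. Lukas and Saffin solved this case \cite[section 4]{LS}. Both local theorems will reduce to it, so we derive the solutions in the form we need.

Locally $K=dy$. As $dA$ is proportional to $K$, both $A$ and $|K|$ are functions of $y$. Hence $v=dt$ for a function $t$, and $a_\parallel=A'$, where a prime is $d/dt$. For $Y,Z\perp v$ we have $\cF Y\chi=\lambda Y\chi$, and (\ref{DK}) becomes
\[
(\nabla_YK)(Z)=-e^{3A}\,\frac{1+3k^2}{2k}\,A'\,\ip YZ .
\]
It follows that
\begin{equation}\label{warped}
g=dt^2+\rho(t)^2g_6,\qquad \frac{\rho'}\rho=-\frac{1+3k^2}{2k^2}A',\qquad e^{12A}k\rho^6=\text{constant}.
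\end{equation}
The last relation integrates the second, because $kk'=3s^2A'$.

For $Y\perp v$ the real part of (\ref{K2}) is
\[
\nabla_Y\theta_1=\frac{\beta}{8\alpha}(f_2-\lambda)\,Y\theta_2=\tfrac12u'\,Yv\,\theta_1,\qquad u:=2A+\tfrac16\log(1+s).
\]
For $Y=v$ it says that $\nabla_v(\alpha\theta_1)$ is a multiple of $\theta_1$, so $\nabla_v\theta_1=0$. By (\ref{conf}), $\theta_1$ is parallel for the metric
\[
\tilde g=e^{2u}g=dz^2+\tilde\rho^{\,2}g_6,\qquad dz=e^udt,\qquad \tilde\rho=e^u\rho .
\]
This metric is therefore Ricci-flat, which forces $d^2\tilde\rho/dz^2=0$. So
\begin{equation}\label{slope}
\frac{d\tilde\rho}{dz}=\rho'+u'\rho=-\frac{s\rho A'}{2k^2}
\end{equation}
is constant. There are two cases.

Suppose first that $c=0$. Then $u=2A$, and we may take $\tilde g=dz^2+g_6$, where $g_6$ has a parallel spinor. Since $N=0$, (\ref{E1}) says that $e^{-3A}$ is harmonic for $\tilde g$. Thus $de^{-3A}/dz=3q$ for a constant $q$. Let $\omega$ be the parallel K\"ahler form of $g_6$ defined by $\theta_1$ and $\theta_2$, and let $J=e^{-4A}\omega$. The form $\frac12J\wedge J$ acts as $-3$ on $\Pi$ and as $1$ on $W$, while $\cF$ acts as $6A'$ and $-2A'$. Hence $F=-A'J\wedge J$. For $q\neq0$ we shift $z$ and obtain the {\it Calabi--Yau wall}
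\begin{equation}\label{wall}
\bar g=(3qz)^{-2/3}dx^\mu dx_\mu+(3qz)^{2/3}\left(dz^2+g_6\right),\qquad G=q\,\omega\wedge\omega .
\end{equation}

Suppose next that $c>0$ and $A'\ne0$. We shift $A$ to make $c=1$, and rescale $g_6$ to make (\ref{slope}) equal to $\pm1$. Then $\tilde g$ is a cone with a parallel spinor, so $g_6$ is nearly K\"ahler with $\Ric=5g_6$ \cite{Bar}. Define $r$ by $\rho=s^{2/3}r$. The last relation in (\ref{warped}) gives $k=(r_0/r)^6$ for a constant $r_0$. So $s^2=e^{-6A}=h$, where $h=1-(r_0/r)^{12}$. Equation (\ref{slope}) then gives $|dr/dt|=h^{1/6}$. We obtain the {\it deformed cone}
\begin{equation}\label{cone}
\bar g=h^{-1/3}dx^\mu dx_\mu+h^{-2/3}dr^2+h^{1/3}r^2g_6 .
\end{equation}
Its flux is fixed by $f_1,f_2$ and $\lambda$. Conversely, (\ref{wall}) and (\ref{cone}) are supersymmetric solutions for every Calabi--Yau and every nearly K\"ahler metric $g_6$, respectively \cite{LS}.

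\subsection{Arbitrary Killing spinor}

The trace of (\ref{E2}), combined with (\ref{E1}), gives the scalar curvature of $g$ as $R=\frac72|F|^2-90|dA|^2$. For a constant $b$, the scalar curvature $R_b$ of $e^{2bA}g$ obeys $e^{2bA}R_b=R-12b\Delta A-30b^2|dA|^2$. Eliminating $\Delta A$ gives
\begin{equation}\label{Rb}
e^{2bA}R_b=\left(\tfrac72-2b\right)N+6(2-b)(5b-4)\,|dA|^2 .
\end{equation}
The metric which is Ricci-flat in \cite{Ali} is $D^{-2}g$. It corresponds to $b=2$, and $R_2=-\frac12e^{-4A}N\le0$.

Suppose that $R_2\equiv0$ and that $F\ne0$ at some point. There $N=0$ requires $k>0$. By (\ref{N}) we have $a_\perp=0$, so $a_\parallel\neq0$, and hence $s=0$. Thus $c=0$ and $k\equiv1$. Now (\ref{N}) shows that the flux is singlet on all of $X$. We have proved the following.

\begin{theorem}\label{th:scal}
Write any vacuum as $\bar g=D^{-1}dx^\mu dx_\mu+D\,g_0$. Then $g_0$ has non-positive scalar curvature. If that curvature vanishes identically and $G\not\equiv0$, the vacuum is everywhere locally the Calabi--Yau wall (\ref{wall}).
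\end{theorem}

In particular the flux is proportional to $\omega\wedge\omega$ even when $X^6=K3\times T^2$. It is not the volume form of $K3$, as stated in \cite{Ali}. Equation (\ref{Rb}) also shows that $e^{2bA}g$ is never scalar-flat in the presence of flux when $\frac45<b\le\frac74$ or $b>2$.

\subsection{A conformally parallel component}

Ali's two ans\"atze are special cases of
\begin{equation}\label{ansatz}
\eta=\left[P+B_m\,\Sigma^5\otimes\gamma^m+B_{mnp}\,\Sigma^5\otimes\gamma^{mnp}\right](\epsilon\otimes\theta).
\end{equation}
Here the coefficients are real, $P\neq0$, and $\theta$ is a real spinor which is parallel for some metric conformal to $g$. As $\gamma_m=ie_m$, the $B$ terms contribute only to the imaginary part of $\chi$. We shall assume less, namely that at each point $\theta$ lies in the real span of $\re\chi$ and $\im\chi$.

Work near a point where $dA\ne0$, so that $k>0$. There is a smooth phase $\vartheta$ such that $e^{i\vartheta}\chi=\psi_1+i\psi_2$, with $\psi_1$ a multiple of $\theta$. The real spinors $\psi_1,\psi_2$ span $\Pi$. If $\theta$ is parallel for $e^{2\sigma}g$, then (\ref{conf}) and (\ref{K2}) give respectively
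\[
\nabla_Y\psi_1=\tfrac12Y\,d\sigma\,\psi_1+\nu(Y)\psi_1,\qquad
\nabla_Y\psi_1=-\tfrac18\cF Y\psi_2+\tfrac34Ya\psi_1-Y(\vartheta)\psi_2,
\]
for some 1-form $\nu$. Setting $\xi=6a-4\,d\sigma$, we find that for every $Y$
\begin{equation}\label{aligned}
\cF Y\psi_2-Y\xi\psi_1\in\Pi .
\end{equation}

Take $Y,Z\perp v$ and pair (\ref{aligned}) with $Z\psi_2\in W$. The symmetry of $\cF$ gives $\ip{[Y,Z]\psi_2}{\xi\psi_1}=0$. The spinors $[Y,Z]\psi_2$ span $\psi_2^\perp$, so $\xi\psi_1=\kappa\psi_2$ for some function $\kappa$. The spinors $Y\psi_2$ with $Y\perp v$ fill $W$. Hence (\ref{aligned}) says that the $WW$ block of $\cF$ is scalar, that is, $\cF_0=0$.

Now take $Y=v$. Then (\ref{aligned}) says that $\cF$ maps the non-zero element $v\psi_2=x_1\theta_1+x_2\theta_2$ of $\Pi$ into $\Pi$. By (\ref{Ftheta}) the $W$ component of its image is
\[
6\,a_\perp\Big(\frac\alpha\beta x_2\theta_1-\frac\beta\alpha x_1\theta_2\Big),
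\]
which vanishes only if $a_\perp=0$. The flux is therefore singlet.

\begin{theorem}\label{th:par}
Suppose that a non-zero conformally parallel real spinor lies everywhere in the real span of $\re\chi$ and $\im\chi$. Then near each point with $dA\ne0$ the vacuum is either the Calabi--Yau wall (\ref{wall}) or the deformed cone (\ref{cone}).
\end{theorem}

By (\ref{E1}) these points are dense in the support of $G$. Two Ricci-flat Riemannian metrics which are conformal but not homothetic are locally a cone and its inversion \cite{Brinkmann}. So if $\theta$ is parallel for a metric of local holonomy $G_2$, that metric is a cone. This settles the proposal of \cite{Ali}. The 3-form ansatz does reach holonomy $G_2$, but only through the solution (\ref{cone}), which is singular at $r=r_0$.

\section{Complete Vacua}

We now drop all assumptions on the spinor and on the conformal class. Let $B_R$ be the ball of radius $R$ about a fixed point $p$, and let $\av_R$ denote the mean over $B_R$ with respect to $\mu$.

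For a compactly supported Lipschitz function $\zeta$, (\ref{E1}) gives
\begin{equation}\label{parts}
\int\zeta^2|F|^2\,d\mu=-12\int\zeta\,\ip{d\zeta}{dA}\,d\mu .
\end{equation}
With (\ref{ineq}) and the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{capacity}
\int\zeta^2|F|^2\,d\mu\le12\int|d\zeta|^2\,d\mu .
\end{equation}
If $g$ is complete and $\mu(B_R)=O(R^2)$, a logarithmic cut-off makes the right side arbitrarily small. Then $G=0$, however $A$ behaves. This covers every complete $g$ with finite four-dimensional Planck mass, since the square of that mass is proportional to $\mu(X)$.

For the rest of this section $g$ is complete, $A$ is bounded and $G\not\equiv0$. When $c>0$ the lower bound on $A$ is automatic, because $e^{3A}\ge c$. We shift $A$ and rescale $g$ so that $\sup A=0$. The letter $C$ denotes constants independent of $R$.

\subsection*{\it Volume Comparison}

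In geodesic polar coordinates about any point, write $d\mu=\mathcal J\,dr\,d\Omega$. Put $H=\partial_r\log\mathcal J=\Delta r+9\,\partial_rA$. Before the cut locus, the Riccati inequality and (\ref{E2}) give
\[
\partial_rH\le-\tfrac16(H-9\,\partial_rA)^2+9(\partial_rA)^2\le-\tfrac16H^2+3H\,\partial_rA .
\]
So $\varphi=e^{-3A}H$ obeys $\partial_r\varphi\le-\frac16e^{3A}\varphi^2$, and $\varphi\to+\infty$ as $r\to0$. Integrating, as in \cite{WY}, we get
\[
H\le\frac{6e^{3A}}{\int_0^re^{3A}\,dr}\le\frac nr,\qquad n=6e^{-3\inf A}.
\]
Thus $\mathcal J/r^n$ is non-increasing. This has three consequences.

First, $\mu$ is doubling: for every $x$ and $R\geq r$,
\begin{equation}\label{doubling}
\mu(B_R(x))\le(R/r)^{n+1}\mu(B_r(x)).
\end{equation}

Second, the segment inequality of \cite{CC} holds. For $f\ge0$, let $I_f(x,x')$ be the integral of $f$ along the minimal geodesic from $x$ to $x'$, which is unique for almost every pair. Then
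\begin{equation}\label{segment}
\av_R^{x}\av_R^{x'}\,I_f(x,x')\le CR\,\av_{2R}f .
\end{equation}
To see this, fix $x$ and consider the half of the geodesic nearer $x'$. On it $\mathcal J$ is at least $2^{-n}$ times its value at $x'$. So the integral over $x'\in B_R$ of the contribution of this half is at most $2^{n+1}R\int_{B_{2R}}f\,d\mu$. The other half is treated by exchanging $x$ and $x'$.

Third, (\ref{segment}) applied to $f=|d\phi|$ is the weak $L^1$ Poincar\'e inequality for $\phi$, and it holds on all balls. Doubling and this inequality imply the weak Harnack inequality \cite[chapter 8]{Bjorn}: there are $\delta,C>0$ such that, for all $R$,
\begin{equation}\label{harnack}
w>0,\quad Lw\le0\qquad\Longrightarrow\qquad(\av_Rw^\delta)^{1/\delta}\le C\inf_{B_R}w .
\end{equation}

\subsection*{\it Decay of the Flux}

Take $w=-A$. By (\ref{E1}) we have $Lw\le0$. Since $G\not\equiv0$ the function $w$ is not constant, so $w>0$ by the strong maximum principle. Also $\inf w=0$. As $w$ is bounded, (\ref{harnack}) shows that every positive power of $w$ has mean tending to zero as $R\to\infty$.

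Let $\zeta$ be $1$ on $B_R$ and $0$ outside $B_{2R}$, with $|d\zeta|\le1/R$. Multiply $Lw\le0$ by $\zeta^2w^{-1/2}$, integrate by parts and use the Cauchy--Schwarz inequality. This gives
\[
\int\zeta^2w^{-3/2}|dw|^2\,d\mu\le16\int w^{1/2}|d\zeta|^2\,d\mu .
\]
Hence $R^2\av_R|dA|^2\le C\av_{2R}w^{1/2}\to0$. Then (\ref{parts}) gives
\[
R^2\av_R|F|^2\le CR\,\av_{2R}|dA|\to0 .
\]

Put $\ell^2=1-c^2$. This is positive, since $c\le e^{3A}<1$. By (\ref{Knorm}) we have $0\le\ell^2-|K|^2\le6w$. Using (\ref{Kprop}) we conclude that
\begin{equation}\label{almost}
|K|\le\ell,\qquad \av_R\left(\ell^2-|K|^2\right)\to0,\qquad R^2\av_R|\nabla K|^2\to0 .
\end{equation}
On large scales, $K$ therefore looks like a non-zero parallel 1-form.

\subsection*{\it The Splitting}

Replace $X$ by a connected cover on which $K$ is exact. This is again a complete vacuum with bounded $A$, so everything above applies to it. Write $K=\ell\,dy$ with $y(p)=0$. Then $|dy|\le1$, $Ly=0$ and
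\[
\varepsilon(R):=\av_R\left(1-|dy|^2+R\,|\nabla^2y|\right)\to0 .
\]
The gradient flow $\Phi_t$ of $y$ exists for all time and moves points a distance at most $|t|$. It preserves $\mu$, because $Ly=0$. Put $x'_t=\Phi_t(x')$, and measure the failure of Pythagoras' theorem by
\[
E(x,x',t)=d(x,x'_t)^2-d(x,x')^2-2t\,\big(y(x')-y(x)\big)-t^2 .
\]

Let $x,x'\in B_R$ and $|t|\le R$. The function $E$ is Lipschitz in $t$ and vanishes at $t=0$. Since $\Phi_t$ preserves $\mu$, for almost every $(x,x',t)$ the point $x'_t$ lies outside the cut locus of $x$. Let $\gamma$ be the unit-speed minimal geodesic from $x$ to $x'_t$, of length $l\le3R$. The first variation of length, Taylor's formula along $\gamma$, and the definition of the flow give in turn
\begin{gather*}
\partial_t\,d(x,x'_t)^2=2l\,\ip{\nabla y}{\dot\gamma(l)},\\
\big|\,l\,\ip{\nabla y}{\dot\gamma(l)}-y(x'_t)+y(x)\big|\le l\,I_{|\nabla^2y|}(x,x'_t),\\
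y(x'_t)=y(x')+t-\int_0^t\left(1-|dy|^2\right)(x'_\tau)\,d\tau .
\end{gather*}
Therefore
\[
|\partial_tE|\le6R\,I_{|\nabla^2y|}(x,x'_t)+2\int_{-R}^R\left(1-|dy|^2\right)(x'_\tau)\,d\tau .
\]
Average this over $x$ and $x'$, using that $\Phi_t$ preserves $\mu$ and maps $B_R$ into $B_{2R}$. By (\ref{doubling}) and (\ref{segment}) the right side has mean at most $CR\,\varepsilon(4R)$. Integrating in $t$, we get
\begin{equation}\label{Esmall}
\av_R^x\av_R^{x'}\,|E(x,x',t)|\le CR^2\,\varepsilon(4R)\qquad(|t|\le R).
\end{equation}

A tangent cone at infinity is a pointed Gromov--Hausdorff limit $\mathcal T$ of the rescaled spaces $(X,R_j^{-1}d,p)$, with $R_j\to\infty$. Such limits exist by (\ref{doubling}). Along a subsequence, $y/R_j$ converges to a 1-Lipschitz function $\hat y$ on $\mathcal T$.

Fix $z'\in\mathcal T$ and $\tau\in\R$. Take $\Lambda$ large and $\varrho$ small, and apply (\ref{Esmall}) with $R=\Lambda R_j$ and $t=\tau R_j$. Consider a ball of radius $\varrho R_j$ about a point approximating $z'$. By (\ref{doubling}), the fraction of $B_R$ that it occupies is bounded below independently of $j$. So it contains a point $x_j'$ for which $|E(\cdot,x_j',t)|$ has mean $o(R_j^2)$ over $B_R$. This function is $12R$-Lipschitz on $B_R$. By (\ref{doubling}) again, its supremum over $B_{R/2}$ is also $o(R_j^2)$.

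Now let $\Lambda\to\infty$ and $\varrho\to0$ along a diagonal sequence, and let $z'_\tau\in\mathcal T$ be a limit point of $\Phi_{\tau R_j}(x'_j)$. Then for all $z\in\mathcal T$,
\begin{equation}\label{pyth}
d(z,z'_\tau)^2=d(z,z')^2+2\tau\big(\hat y(z')-\hat y(z)\big)+\tau^2 .
\end{equation}
This formula determines $z'_\tau$ uniquely. Taking $z=z'$ and then $z=z'_\tau$ gives $\hat y(z'_\tau)=\hat y(z')+\tau$. So (\ref{pyth}) says that the symmetric function
\[
Q(z,z')=d(z,z')^2-\big(\hat y(z)-\hat y(z')\big)^2
\]
is unchanged when either argument is moved by the operation $z\mapsto z_\tau$.

Let $\mathcal N=\hat y^{-1}(0)$, and put $\pi(z)=z_{-\hat y(z)}\in\mathcal N$. Then
\[
d(z,z')^2=\big(\hat y(z)-\hat y(z')\big)^2+d(\pi z,\pi z')^2 .
\]
So $(\hat y,\pi)$ embeds $\mathcal T$ isometrically in $\R\times\mathcal N$. It is onto: for $z\in\mathcal N$ we have $\hat y(z_\tau)=\tau$ and $d(\pi z_\tau,z)^2=Q(z,z)=0$. This proves our main result.

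\begin{theorem}\label{th:split}
Consider a vacuum with $g$ complete, $A$ bounded and $G\not\equiv0$. Let $\hat X$ be a connected cover of $X$ on which $K$ is exact; if $b_1(X)=0$ one may take $\hat X=X$. Then every tangent cone at infinity of $(\hat X,g)$ is isometric to a product $\R\times\mathcal N$.
\end{theorem}

\subsection*{\it Asymptotics of Holonomy $G_2$}

A half-line does not split off a line. Suppose that the cone over a closed connected Riemannian manifold $\Sigma$ does. Then a translation takes its vertex to a smooth point, so the cone is Euclidean and $\Sigma$ is a unit sphere.

When the cone is seven-dimensional we can also dispense with the condition on $b_1$. Suppose that outside a compact set $g$ approaches the cone metric $g_C$ over $\Sigma$, in the sense that $|g-g_C|+r|\nabla^Cg|\to0$. The estimates (\ref{almost}) hold on $X$ itself. By Rellich's lemma, rescalings of $K$ subconverge on an annulus of the cone to a parallel 1-form of norm $\ell$. Its radial component $f$ is not identically zero, and satisfies $\nabla^2f=-f\,g_\Sigma$ on $\Sigma$. By Obata's theorem \cite{Obata}, $\Sigma$ is the unit sphere.

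\begin{corollary}
A vacuum with $g$ complete and $A$ bounded has $G=0$ in each of the following cases, where $\Sigma$ is a closed connected Riemannian manifold other than a unit sphere.
\begin{enumerate}
\item[(a)] $b_1(X)=0$, and some tangent cone at infinity is a half-line or the cone over $\Sigma$.
\item[(b)] $(X,g)$ is asymptotically conical with six-dimensional link $\Sigma$.
\end{enumerate}
\end{corollary}

If $A$ has a limit at infinity, $g$ and the physical metric have the same tangent cones. Case (a) then covers the asymptotically locally conical geometry of the $G_2$-manifolds of \cite{FHN}, as well as cylindrical ends. Case (b) covers all cones of holonomy $G_2$ with smooth link. It shows that the naked singularities of the solutions of \cite{CLP} cannot be smoothed in supergravity while keeping supersymmetry, whatever topology or loss of symmetry one allows in the interior.

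\section{Discussion}

The direction $X^1$ found in \cite{Ali} is the direction of the closed 1-form $K$, which is non-zero in every vacuum with flux. On a complete space with bounded warp-factor, $K$ becomes parallel at infinity.

The conifold solutions of \cite{MM,FG,PR} show that Theorem~\ref{th:split} is not vacuous, and that the cover is needed. They have a complete, asymptotically conical string-frame metric $g_s$ and a bounded dilaton $\phi$. They lift to vacua on $T^*S^3\times S^1$ with $A=-\phi/3$ and $g=g_s+e^{2\phi}dy^2$. The tangent cone at infinity is the conifold, which does not split, while that of the cover $T^*S^3\times\R$ does.

Completeness is needed as well. The region $r>2r_0$ of (\ref{cone}) has a bounded warp-factor and is asymptotic to a $G_2$ cone. So the obstruction is global and cannot be seen in an expansion at infinity.

It was suggested in \cite{Ali} that singularities of the kind which produce chiral fermions \cite{AW} might evade the compact no-go theorem. They cannot do so classically with a bounded warp-factor. Indeed, a cut-off at distance $\varrho$ from a conical or orbifold locus of codimension $d\ge3$ contributes only $O(\varrho^{d-2})$ to (\ref{capacity}).

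Two questions remain open. We have not determined the tangent cones when the warp-factor is unbounded, as it is near five-brane horizons. Nor have we classified the conformally Ricci-flat vacua when the spinor and the conformal factor are both arbitrary.

\appendix
\section{Dirac Matrix Identities}

In the real representation of section 2, 1-forms and 2-forms act antisymmetrically, and 3-forms and 4-forms act symmetrically. Products of between one and six distinct $e_m$ are traceless, which gives $\tr\cF=0$ and $\tr\cF^2=8|F|^2$. A product of four distinct $e_m$ anticommutes with four of the generators and commutes with the other three. Hence $\sum_me_m\cF e_m=\cF$. For three vectors,
\begin{equation}\label{triple}
ZYa=Z\wedge Y\wedge a-\ip ZY\,a+\ip Za\,Y-\ip Ya\,Z .
\end{equation}

For a real unit spinor $\theta$, the map $Y\mapsto Y\theta$ is an isometry onto $\theta^\perp$. The subgroup $Spin(6)=SU(4)$ fixing a unit vector $v$ is transitive on real unit spinors. So the spinors $[Y,Z]\theta$ with $Y,Z\perp v$ span $\theta^\perp$. Under $g\to e^{2u}g$ the spin connection becomes
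\begin{equation}\label{conf}
\tilde\nabla_Y=\nabla_Y-\tfrac12\big(Y\,du+Y(u)\big),
\end{equation}
where Clifford multiplication is that of $g$.

The eleven-dimensional Killing spinor equation can be written as
\[
\bar\nabla_M\eta=\tfrac1{24}\left(3\,\bar{\mathcal G}\,\bar\Gamma_M-\bar\Gamma_M\,\bar{\mathcal G}\right)\eta,\qquad \bar{\mathcal G}=\tfrac1{4!}G_{PQRS}\bar\Gamma^{PQRS}.
\]
We have $\bar\Gamma_M=e^A\Gamma_M$ and $\bar\nabla_M=\nabla_M+\frac12\Gamma_M{}^N\partial_NA$. We take $\Gamma_\mu=\gamma_\mu\otimes1$ and $\Gamma_m=\Sigma^5\otimes\gamma_m$, where $\Sigma^5$ is the four-dimensional chirality operator and $\gamma_m=ie_m$. For purely internal flux and $\partial_\mu\eta=0$, the $\mu$ components give
\begin{equation}\label{ext}
\cF\eta=6\,\Gamma^m\partial_mA\;\eta .
\end{equation}
Using this, the $m$ components become
\[
\nabla_m\eta-\tfrac12\partial_mA\,\eta=\tfrac18[\cF,\Gamma_m]\eta .
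\]
These equations involve the four-dimensional spinor only through $\Sigma^5$. The positive-chirality part of $e^{-A/2}\eta$ is a sum of terms $\epsilon_+\otimes\chi$, over a basis of constant spinors $\epsilon_+$. Each $\chi$ obeys (\ref{K1}) and (\ref{K2}), and the Majorana condition determines the rest of $\eta$.

A Freund--Rubin term would add a real multiple of $i\Sigma^5\eta$ to (\ref{ext}). This adds a real multiple of $i\chi$ to (\ref{K1}). Since $\cF$ and $ia$ are hermitian, contracting with $\chi^\dagger$ and taking the imaginary part shows that the term vanishes, as found in \cite{LS}.

\end{document}
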